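\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{subsec}[theorem]{}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newenvironment{myeq}
{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}
{\end{equation}}
\newenvironment{mysubsection}[1]
{\begin{subsec}\textbf{#1.} }
{\end{subsec}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\cO}{\mathbb O}
\newcommand{\DD}{\mathcal D}
\newcommand{\PD}{\mathcal{PD}}
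\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{A criterion for sphere fibrations over highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an $(n-1)$-connected Poincar\'e duality complex of dimension $2n$, with $n$ even and middle Betti number $k\geq 2$. We give a necessary and sufficient condition for a fibration $S^{n-1}\to \#^{k-1}(S^n\times S^{2n-1})\to M$ to exist after inverting any given set of primes. Basu and Ghosh constructed such fibrations after inverting $2$ and all the torsion primes of $\pi_{2n-1}(S^n)$. For smooth manifolds we show that it is always enough to invert $2$ and $3$, that it is enough to invert $2$ if $k\geq 4$, and we list the cases in which $3$ is needed. We also determine the complexes of dimension $8$ and $16$ for which the fibration exists integrally. In dimension $16$ this answers a question of Basu and Ghosh.
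\end{abstract}

\maketitle

\section{Introduction}
The $(n-1)$-connected $2n$-manifolds form one of the few families whose classification can be written down explicitly. For $n\geq 3$, Wall \cite{Wal62} described them in terms of the intersection form and the normal bundles of embedded $n$-spheres. In homotopy theory it is natural to work with the larger class $\PD_{n-1}^{2n}$ of $(n-1)$-connected Poincar\'e duality complexes of dimension $2n$. Such a complex has a cell structure
\[ M\simeq W\cup_L \DD^{2n},\qquad W=(S^n)^{\vee k},\quad L\in \pi_{2n-1}(W).\]
We assume throughout that $n$ is even and $k\geq 2$. The class $L$ is then determined by two invariants. One is the intersection form $x\cdot y$ on $H^n(M)$. The other is the stable class of $L$, which we record as the homomorphism
\[ \omega: H^n(M)\to \pi_{n-1}^s\]
sending $x$ to the stable class of $S^{2n-1}\stackrel{L}{\to} W \stackrel{x}{\to} S^n$.

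Both invariants disappear on looping, as the homotopy type of $\Omega M$ depends only on $n$ and $k$ \cite{BeTh14, BaBa18}. For $4$-manifolds this has a geometric explanation, since there is a circle bundle over $M$ with total space $\#^{k-1}(S^2\times S^3)$ \cite{DuLi05, BaBa15}. Basu and Ghosh \cite{BaGh} studied the analogous homotopy fibrations
\begin{myeq}\label{fib}
S^{n-1}\to E_k \to M, \qquad E_k=\#^{k-1}(S^n\times S^{2n-1}).
\end{myeq}
Their main theorem constructs \eqref{fib} after inverting $2$ and every prime that occurs as torsion in $\pi_{2n-1}(S^n)$. The number of these primes is unbounded as $n$ varies. They give further results for $n=4$ and for large $k$, and ask for which complexes in $\PD_7^{16}$ the fibration exists integrally. Principal $SU(2)$-bundles over complexes in $\PD_3^8$ were later analyzed by Basu, Ghosh and Sau \cite{BGS}, and pullbacks of sphere fibrations over connected sums by Chenery and Theriault \cite{ChTh}. Sphere fibrations over more general Poincar\'e duality complexes are constructed in \cite[Proposition 2.3]{BCHST}. In our situation that construction inverts all the primes up to $(n+3)/2$.

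In this paper we determine exactly which primes have to be inverted. Call a prime $p$ \emph{good} for $M$ if a fibration \eqref{fib} exists after localization at $p$, and \emph{bad} otherwise. Our first result reduces the question to one prime at a time, and answers it in terms of the two invariants of $M$ (see Corollary \ref{locglob} and Theorem \ref{oddcrit}).

\begin{thma}
Let $M\in \PD_{n-1}^{2n}$ with $n$ even and $k\geq 2$.\\
a) A fibration \eqref{fib} exists after inverting a set of primes if and only if this set contains all the bad primes. The prime $2$ is bad unless $n=2$, $4$ or $8$.\\
b) Let $p$ be odd and $(p,n)\neq (3,4)$. Then $p$ is good if and only if there are a primitive class $e\in H^n(M;\Z_{(p)})$ and an element $\theta\in \pi_{n-1}^s\otimes \Z_{(p)}$ such that
\[ \omega(e)=e^2\,\theta, \qquad \omega(x)\,\theta=0 \mbox{ in } \pi_{2n-2}^s\otimes\Z_{(p)} \mbox{ for all } x,\]
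and such that $3\mid e^2$ in the case $p=3$, $n\geq 6$.
\end{thma}

The cases that remain are $n=2$, $4$ and $8$. For $n=2$ there are no bad primes, in agreement with the results quoted above. For $n=4$ and $n=8$ the stable stem is cyclic of order $24$ and $240$, generated by the Hopf map. There we identify $\omega$ with the class $\chi$ in $H^4(M;\Z/24)$ or $H^8(M;\Z/240)$ for which $\omega(x)$ is $\chi\cdot x$ times the Hopf map (see Theorems \ref{dim8} and \ref{dim16}).

\begin{thmb}
a) For $M\in \PD_3^8$ with $k\geq 2$, the fibration \eqref{fib} exists integrally, except when $k=2$, the intersection form is definite and $\chi\equiv 0 \pmod 3$. In that case $3$ is the only bad prime.\\
b) For $M\in \PD_7^{16}$ with $k\geq 2$, the fibration \eqref{fib} exists integrally if and only if both of the following hold.
\begin{enumerate}
\item Either the form is odd and $k$ is even, or the form is even and $\chi\equiv 0 \pmod{16}$.
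\item If $k=2$, the form is indefinite and $\chi^2\equiv 0\pmod 3$.
\end{enumerate}
\end{thmb}

For example, a connected sum of $k\geq 2$ Cayley planes supports an integral fibration precisely when $k$ is even and the manifold is not $\cO P^2\#\cO P^2$ with one of its two orientations.

In higher dimensions the answer is simplest for smooth manifolds, because $\omega$ then takes values in the image of $J$. If $M$ is smooth and $4\mid n$, let $\tau\in H^n(M;\pi_{n-1}SO)= H^n(M;\Z)$ be the first obstruction to a stable framing. Let $r_p$ be the number of cyclic summands in the $p$-torsion of $\pi_{n-1}^s$ (see Theorems \ref{smooth} and \ref{rank}).

\begin{thmc}
Let $M\in \PD_{n-1}^{2n}$ with $n$ even and $k\geq 2$.\\
a) If $M$ is a smooth manifold, then every prime $p\geq 5$ is good, and $3$ is good if $k\geq 4$. If also $n\neq 2,4,8$, then $3$ is bad if and only if $4\mid n$, $k=2$ and $\tau^2\not\equiv 0 \pmod 3$.\\
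b) Let $n\geq 6$. The prime $3$ is good if $k\geq r_3+3$. If $r_3\geq 1$, it is bad for some complex of each even rank $k\leq r_3+2$.\\
c) A prime $p\geq 5$ is good if $k>r_p$. It is good for every complex in $\PD_{n-1}^{2n}$ of rank at least $2$ if and only if the product $\pi_{n-1}^s\otimes\pi_{n-1}^s\to \pi_{2n-2}^s$ vanishes at $p$.
\end{thmc}

We do not know whether the product in c) is ever non-zero. Thus we do not decide whether a prime $p\geq5$ can be bad for a complex that is not smoothable. Part c) shows that this is purely a question about the stable stems.

These theorems amend three statements in the arXiv version of \cite{BaGh}. The exceptional case of Theorem B a) contradicts \cite[Theorem B b)]{BaGh} (Example \ref{ex4}). The bound on $k$ in \cite[Theorem C a)]{BaGh} is not sufficient at the prime $3$ (Example \ref{ex12}). In the other direction, $\cO P^2\#\overline{\cO P^2}$ is stated there to support no integral fibration, and we write one down in Example \ref{exOP}. The main theorem of \cite{BaGh} is not affected.

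As in \cite{BaGh}, we construct $E_k\to M$ by mapping the spheres in the skeleton of $E_k$ to classes $\alpha_i\in\pi_n(W)$ and $\beta_i\in \pi_{2n-1}(W)$ which satisfy an equation
\[ \sum_i[\alpha_i,\beta_i]=[a,L]+L\circ \theta .\]
Particular solutions are found there by explicit formulas. We show that every fibration comes from a solution, and then decide when solutions exist by computing $\pi_{3n-2}(W)$ modulo all possible left hand sides. This gives a description of the Euler classes of all the fibrations \eqref{fib} (Theorem \ref{main}), from which the other results follow.

\begin{mysubsection}{Organization}
In \S\ref{maps} we collect formulas for Whitehead products, and determine when a map $E_k\to M$ has fibre $S^{n-1}$. In \S\ref{euler} we prove the general criterion, and in \S\ref{odd} we evaluate it at odd primes, which completes Theorem A. Theorem B is proved in \S\ref{low}, and Theorem C in \S\ref{high}.
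\end{mysubsection}

\begin{notation}
We keep the following conventions.
\begin{itemize}
\item $R$ is a subring of $\Q$. When we work over $R$, spaces are localized, and homotopy and cohomology groups are $R$-modules. A class in $H^n(M)$ is \emph{primitive} if it belongs to a basis.
\item $G=\pi_{n-1}^s\otimes R$. By the Freudenthal theorem we identify $G$ with $\pi_{2n}(S^{n+1})$ and with $\pi_{3n-2}(S^{2n-1})$. The elements of the last group are suspensions, so $\beta\circ\theta$ is bilinear in $\beta\in\pi_{2n-1}(X)$ and $\theta\in G$.
\item $\iota$ is the identity of $S^n$, and $w=[\iota,[\iota,\iota]]$.
\item For $\phi\in \pi_{2n-1}(S^n)$, $s(\phi)\in G$ is the stable class and $h(\phi)\in R$ is the Hopf invariant, with $h([\iota,\iota])=2$. The Hopf maps $\eta,\nu,\sigma$ are normalized to have $h=1$, and the same letters denote their suspensions.
\item A class $x\in H^n(M)=H^n(W)$ is regarded both as a map $W\to S^n$ and as a linear function on $\pi_n(W)$. We put $\lambda(x)=x\circ L$, so that $s(\lambda(x))=\omega(x)$ and $h(\lambda(x))=x^2=x\cdot x$. The last equation fixes the orientation of $M$.
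\item The $(3n-2)$-skeleton of $E_k$ is a wedge of spheres $\mu_i:S^n\to E_k$ and $\delta_i:S^{2n-1}\to E_k$ for $1\leq i\leq k-1$. The top cell is attached by $\sum[\mu_i,\delta_i]$.
\end{itemize}
\end{notation}

\section{Maps from a connected sum of sphere products}\label{maps}
In this section and the next we work over an arbitrary ring $R\subset\Q$.

\begin{mysubsection}{Whitehead products}
Let $a,b,c\in\pi_n(X)$ and $\beta\in \pi_{2n-1}(X)$. As $n$ is even, we have $[a,b]=[b,a]$ and $[a,\beta]=[\beta,a]$, and the Jacobi identity reads
\begin{myeq}\label{jac}
[a,[b,c]]+[b,[c,a]]+[c,[a,b]]=0.
\end{myeq}
In particular $3w=0$. For $\phi\in\pi_{2n-1}(S^n)$ we have the formula of Hilton and of Barcus and Barratt (\cite[Theorem 6.1]{Hil54}, \cite[Corollary 7.4]{BB58})
\begin{myeq}\label{bb}
[a,b\circ\phi]=[a,b]\circ s(\phi)-h(\phi)\,[b,[a,b]].
\end{myeq}
The sign of the last term is forced by the case $\phi=[\iota,\iota]$ of \eqref{jac}. Other sign conventions may replace $s(\phi)$ by $-s(\phi)$ in \eqref{bb}, which changes none of our theorems.

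The map $s:\pi_{2n-1}(S^n)\to G$ is onto, and its kernel is generated by $[\iota,\iota]$. Hence there is a homomorphism $\bar h:G\to R/2R$ with $\bar h(s(\phi))\equiv h(\phi)$, and
\begin{myeq}\label{sh}
(s,h):\pi_{2n-1}(S^n)\stackrel{\cong}{\longrightarrow}\{(\gamma,m)\in G\oplus R \mid \bar h(\gamma)\equiv m \bmod 2R\}.
\end{myeq}
By \cite{Ada60}, $\bar h=0$ unless $n=2$, $4$ or $8$.

Let $X$ be a wedge of $n$-spheres and $Y=X\cup_\beta\DD^{2n}$. By the theorem of Blakers and Massey \cite{BM53} (see also \cite{Jam54}), $\pi_{3n-1}(Y,X)$ is generated by the composites with the characteristic map of the cell, together with the relative Whitehead products of this map with $\pi_n(X)$. Taking boundaries gives
\begin{myeq}\label{kernel}
\Ker\big(\pi_{3n-2}(X)\to\pi_{3n-2}(Y)\big)=\{[a,\beta]+\beta\circ\theta \mid a\in\pi_n(X),\ \theta\in G\}.
\end{myeq}

\begin{lemma}\label{kersusp}
The kernel of $\Sigma:\pi_{3n-2}(S^n)\to\pi_{3n-1}(S^{n+1})$ is $\{[\iota,\phi]\mid \phi\in\pi_{2n-1}(S^n)\}$.
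\end{lemma}
\begin{proof}
Whitehead products suspend to zero. Conversely, the $(3n-1)$-skeleton of $\Omega S^{n+1}$ is $S^n\cup_{[\iota,\iota]}\DD^{2n}$, so by \eqref{kernel} the kernel is spanned by $w$ and $[\iota,\iota]\circ G$. The class $w$ has the required form, and $[\iota,\iota]\circ s(\phi)=[\iota,\phi]+h(\phi)w$ by \eqref{bb}.
\end{proof}

Write $H=\pi_n(W)$. For $\beta\in\pi_{2n-1}(W)$, the cup product of $W\cup_\beta\DD^{2n}$ is a symmetric bilinear form $\Gamma(\beta)$ on $H^n(W)$, which we regard as an element of $H\otimes H$. The map $\Gamma$ is linear, and
\[\Gamma([a,b])=a\otimes b+b\otimes a,\qquad \Gamma(a\circ\phi)=h(\phi)\,a\otimes a,\qquad \Gamma(L)(x,y)=x\cdot y.\]
Let $\rho:\pi_m(W)\to H_{m-1}(\Omega W)$ be the Hurewicz map of the loop space, whose homology is the tensor algebra on $H$. Samelson's formula \cite{Sam53} gives $\rho([a,\gamma])=-[\rho(a),\rho(\gamma)]$ for $a\in H$, the bracket on the right being the graded commutator. The products $[a,b]$ span $\pi_{2n-1}(W)\otimes \Q$, so $\rho(\beta)=-\Gamma(\beta)$ for all $\beta\in\pi_{2n-1}(W)$. As $G$ is finite, we obtain
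\begin{myeq}\label{rho}
\rho([a,\beta])=a\otimes\Gamma(\beta)-\Gamma(\beta)\otimes a,\qquad \rho(\beta\circ\theta)=0.
\end{myeq}
\end{mysubsection}

\begin{mysubsection}{Recognizing the fibre}
Let $f:E_k\to M$ be a map. By cellular approximation, $f\circ\mu_i$ and $f\circ\delta_i$ are the images of classes $\alpha_i\in \pi_n(W)$ and $\beta_i\in\pi_{2n-1}(W)$. In \cite{BaGh} the fibre of $f$ is computed from loop space homology. We need a condition that is also necessary, and obtain it from the Thom isomorphism, by an argument that goes back to Spivak \cite{Spi67}.

\begin{prop}\label{recog}
The homotopy fibre of $f$ is $S^{n-1}$ if and only if the following conditions hold.
\begin{enumerate}
\item The $\alpha_i$ form a basis of $\Ker(e)$ for a primitive class $e\in H^n(M)$.
\item The functions $\Gamma(L)(e,-),\Gamma(\beta_1)(e,-),\dots,\Gamma(\beta_{k-1})(e,-)$ form a basis of $\Hom(H^n(M),R)$.
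\end{enumerate}
In this case $e$ is the Euler class of the fibration, up to a unit.
\end{prop}

\begin{proof}
Replace $f$ by an inclusion and write $E=E_k$. If the fibre is $S^{n-1}$, the Gysin sequence shows that $f^\ast:H^n(M)\to H^n(E)$ is onto with kernel generated by the Euler class. So (1) holds, and we may assume (1) from now on. Then $H^\ast(M,E)$ is concentrated in degrees $n$, $2n$ and $3n$. The group $H^n(M,E)\cong R$ has a generator $U$ that restricts to $e$, and the coboundary $\delta:H^{3n-1}(E)\to H^{3n}(M,E)$ is an isomorphism.

We first show that (2) holds if and only if
\begin{myeq}\label{thom}
-\cup U:H^n(M)\to H^{2n}(M,E)
\end{myeq}
is an isomorphism. In degrees up to $2n$, the cohomology of the pair does not change when $E$ is replaced by its $(2n-1)$-skeleton. Let $M'$ be obtained from $M$ by attaching $2n$-cells along the $\beta_i$. Excision identifies the cohomology of the new pair with $H^\ast(M',\bigvee_i S^n)$, and in degree $2n$ this is $H^{2n}(M')$. Under this identification \eqref{thom} becomes $-\cup e:H^n(M')\to H^{2n}(M')$. The $2n$-cells of $M'$ are attached to $W$ by $L,\beta_1,\dots,\beta_{k-1}$, so the components of this map are the functions in (2). This proves the claim. The Thom isomorphism now shows that (2) is necessary.

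Conversely, suppose that \eqref{thom} is an isomorphism. Since $k\geq2$ and $f^\ast$ is onto in degree $n$, there are $x\in H^n(M)$ and $z\in H^{2n-1}(E)$ such that $f^\ast x\cup z$ generates $H^{3n-1}(E)$. Write $\delta z=y\cup U$. Then
\[(x\cup y)\cup U=x\cup\delta z=\pm\delta(f^\ast x\cup z)\]
generates $H^{3n}(M,E)$. Hence $-\cup U:H^\ast(M)\to H^{\ast+n}(M,E)$ is an isomorphism in all degrees.

Let $F$ be the homotopy fibre, and consider the spectral sequence of $H^\ast(M)$-modules
\[E_2^{i,j}=H^i(M)\otimes \tilde H^{j-1}(F)\Rightarrow H^{i+j}(M,E).\]
Its lowest non-zero row is $j=n$, and this row is the free $H^\ast(M)$-module on $U$. By what we have shown, no differential hits this row, and all the other rows of $E_\infty$ vanish. If $j>n$ were minimal with $\tilde H^{j-1}(F)\neq0$, then $E_2^{0,j}$ would survive, which is a contradiction. So $F$ has the cohomology of $S^{n-1}$. It is a nilpotent $R$-local space of finite type with $\pi_{n-1}(F)=\pi_n(M,E)=R$, and a generator $S^{n-1}\to F$ is an equivalence.
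\end{proof}
\end{mysubsection}

\section{The Euler classes of sphere fibrations}\label{euler}
We now decide which primitive classes occur in Proposition \ref{recog}. Call $e$ \emph{admissible} if, up to a unit, it is the Euler class of a fibration \eqref{fib} over $R$.

\begin{theorem}\label{main}
A primitive class $e\in H^n(M)$ is admissible if and only if there is a $\theta\in G$ with the following properties.
\begin{enumerate}
\item[(C1)] $[\iota,\lambda(e)]+\lambda(e)\circ\theta=0$ in $\pi_{3n-2}(S^n)$.
\item[(C2)] $\Sigma(\lambda(x)\circ\theta)=0$ in $\pi_{3n-1}(S^{n+1})$ for all $x\in H^n(M)$.
\item[(C3)] $x^2\equiv(1+\bar h(\theta))\,e\cdot x \pmod{2R}$ for all $x\in H^n(M)$.
\end{enumerate}
\end{theorem}

Note that $\Sigma(\lambda(x)\circ\theta)=\omega(x)\circ\Sigma\theta$. Thus (C2) is linear in $x$, and so is (C3).

Fix $a\in \pi_n(W)$ with $e(a)=1$ and a basis $\alpha_1,\dots,\alpha_{k-1}$ of $\Ker(e)$. The basis dual to $a,\alpha_1,\dots,\alpha_{k-1}$ has the form $e,x_1,\dots,x_{k-1}$. Let
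\[N=\Big\{\sum_{i=1}^{k-1}[\alpha_i,\beta_i] \ \Big|\ \beta_i\in\pi_{2n-1}(W)\Big\}\subset \pi_{3n-2}(W).\]
This is a submodule which depends only on $\Ker(e)$.

\begin{prop}\label{reduce}
The class $e$ is admissible if and only if $[a,L]+L\circ\theta\in N$ for some $\theta\in G$. Every solution of $\sum[\alpha_i,\beta_i]=[a,L]+L\circ\theta$ gives a fibration with $\mu_i\mapsto\alpha_i$ and $\delta_i\mapsto\beta_i$.
\end{prop}

\begin{proof}
By \eqref{kernel}, the assignment $\mu_i\mapsto\alpha_i$, $\delta_i\mapsto\beta_i$ extends over the top cell of $E_k$ if and only if
\begin{myeq}\label{eqn}
\sum_i[\alpha_i,\beta_i]=[a',L]+L\circ\theta
\end{myeq}
for some $a'\in\pi_n(W)$ and $\theta\in G$. Apply $\rho$ to \eqref{eqn} using \eqref{rho}, and evaluate the resulting tensors on $e\otimes y\otimes x_j$. Since $e(\alpha_i)=0$, we find
\[\Gamma(\beta_j)(e,y)=\big(x_j(a')\,e-e(a')\,x_j\big)\cdot y.\]
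Also $\Gamma(L)(e,y)=e\cdot y$. As the intersection form is unimodular and $k\geq 2$, condition (2) of Proposition \ref{recog} holds if and only if $e(a')$ is a unit. Taking $a'=a$ proves sufficiency and the last statement. Conversely, a fibration gives an equation \eqref{eqn}, for some basis of $\Ker(e)$, in which $e(a')$ is a unit. After dividing by this unit we have $a'-a\in\Ker(e)$, and so $[a'-a,L]\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Hilton's theorem \cite{Hil55} with the order $a<\alpha_1<\dots<\alpha_{k-1}$. It gives
\[\pi_{3n-2}(W)=a\circ\pi_{3n-2}(S^n)\ \oplus\ \bigoplus_i\alpha_i\circ\pi_{3n-2}(S^n)\ \oplus\ \bigoplus_iQ_i\ \oplus\ Q',\]
where
\[Q_i=[a,\alpha_i]\circ G\ \oplus\ R\{[a,[a,\alpha_i]]\}\cong G\oplus R.\]
The summand $Q'$ is spanned by the groups $[\alpha_i,\alpha_j]\circ G$ for $i<j$, and by the remaining basic triple products. These are $[\alpha_l,[a,\alpha_i]]$ for all $i,l$, and $[\alpha_l,[\alpha_i,\alpha_j]]$ for $i<j$ and $i\leq l$. By \eqref{jac}, the span of these triple products also contains $[a,[\alpha_i,\alpha_j]]$ and $[\alpha_l,[\alpha_i,\alpha_j]]$ for all $i<j$ and all $l$.

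The module $\pi_{2n-1}(W)$ is spanned by the basic double products and the classes $\alpha_j\circ\phi$ and $a\circ\phi$. We take the product of $\alpha_i$ with each of these in turn.
\begin{itemize}
\item The double products give exactly the span of the triple products in $Q'$.
\item Modulo this span, $[\alpha_i,\alpha_j\circ\phi]$ equals $[\alpha_i,\alpha_j]\circ s(\phi)$ for $i\neq j$, by \eqref{bb}. As $s$ is onto, we obtain the rest of $Q'$.
\item The classes $[\alpha_i,\alpha_i\circ\phi]$ run through $\alpha_i\circ\Ker(\Sigma)$, by Lemma \ref{kersusp}.
\item The classes $[\alpha_i,a\circ\phi]$ run through the submodule $I_i\subset Q_i$ of pairs $(s(\phi),-h(\phi))$, by \eqref{bb}.
\end{itemize}
Therefore
\begin{myeq}\label{N}
N=\bigoplus_i\alpha_i\circ\Ker(\Sigma)\ \oplus\ \bigoplus_iI_i\ \oplus\ Q'.
\end{myeq}

Put $b_i=e\cdot x_i$. In our basis the attaching map is
\[L=a\circ\lambda(e)+\sum_i\alpha_i\circ\lambda(x_i)+\sum_ib_i[a,\alpha_i]+\sum_{i<j}(x_i\cdot x_j)[\alpha_i,\alpha_j].\]
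By \eqref{bb}, $[a,\alpha_i\circ\lambda(x_i)]\equiv[a,\alpha_i]\circ\omega(x_i)$ modulo $Q'$. Hence, modulo $Q'$,
\[
\begin{aligned}
[a,L]+L\circ\theta\equiv{}& a\circ\big([\iota,\lambda(e)]+\lambda(e)\circ\theta\big)+\sum_i\alpha_i\circ\lambda(x_i)\circ\theta\\
&+\sum_i\Big([a,\alpha_i]\circ\big(\omega(x_i)+b_i\theta\big)+b_i\,[a,[a,\alpha_i]]\Big).
\end{aligned}
\]
By \eqref{sh}, the pair $(\omega(x_i)+b_i\theta,\,b_i)$ lies in $I_i$ if and only if $x_i^2+b_i\bar h(\theta)\equiv b_i \pmod{2R}$. Comparing with \eqref{N}, we see that $[a,L]+L\circ\theta\in N$ if and only if (C1) holds, and (C2) and (C3) hold for all $x$ with $x(a)=0$.

Finally, for a given $\theta$ the condition $[a,L]+L\circ\theta\in N$ does not depend on the choice of $a$. If it holds, we may replace $a$ by $a-\alpha_1$ and conclude that (C2) and (C3) also hold for $x=x_1+e$. By linearity they hold for all $x$. The theorem now follows from Proposition \ref{reduce}.
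\end{proof}

\begin{cor}\label{locglob}
A fibration \eqref{fib} exists over $R$ if and only if every prime that is not invertible in $R$ is good. If $n\neq2,4,8$, the prime $2$ is bad.
\end{cor}

\begin{proof}
Necessity follows by localizing further. For the converse, let $m$ be an even integer that annihilates the finite groups $\pi_{n-1}^s$, $\pi_{3n-2}(S^n)$ and $\pi_{3n-1}(S^{n+1})$. The conditions (C1)--(C3) are equations in groups annihilated by $m$. They split into their $p$-primary parts for the primes $p\mid m$ that are not invertible in $R$, and the $p$-primary part is the same set of conditions over $\Z_{(p)}$. If $e\equiv e'\pmod{2m}$, then $\lambda(e)-\lambda(e')$ is a multiple of $m[\iota,\iota]$ by \eqref{sh}. So the conditions depend only on $e$ modulo $2m$.

For each of these primes choose a solution $(e_p,\theta_p)$ over $\Z_{(p)}$. As $k\geq2$, every primitive vector modulo an integer lifts to a primitive vector of $\Z^k$. So there is a primitive integral class $e$ that is congruent to each $e_p$ modulo $2m\Z_{(p)}$. Then $e$ and $\theta=\sum\theta_p$ satisfy (C1)--(C3) over $R$.

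If $n\neq2,4,8$, then $\bar h=0$ and the intersection form is even. Over $\Z_{(2)}$, (C3) says that $e\cdot x$ is even for all $x$, which is impossible for a primitive $e$.
\end{proof}

\section{Sphere fibrations at odd primes}\label{odd}
In this section $p$ is odd and $R=\Z_{(p)}$, so that (C3) is vacuous. By \eqref{sh}, each $\theta\in G$ has a unique lift $\hat\theta\in\pi_{2n-1}(S^n)$ of Hopf invariant zero.

\begin{mysubsection}{Composites in $\pi_{3n-2}(S^n)$}
We use the following classical facts about $p$-local spheres. For the first two see \cite[Chapter XIII]{Tod62}.
\begin{enumerate}
\item[(F1)] The map $(\gamma,\gamma')\mapsto\Sigma\gamma+[\iota,\iota]\circ\gamma'$ is an isomorphism from $\pi_{i-1}(S^{n-1})\oplus\pi_i(S^{2n-1})$ to $\pi_i(S^n)$.
\item[(F2)] For $m$ odd, $\Sigma^2:\pi_i(S^m)\to\pi_{i+2}(S^{m+2})$ is an isomorphism for $i<p(m+1)-3$, and is onto for $i=p(m+1)-3$. For $i=p(m+1)-2$ its cokernel is detected by the mod $p$ Hopf invariant, and so it is onto unless $m=1$ \cite{Liu62, SY61}.
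\item[(F3)] Integrally, $w$ has order $3$ if $n\geq4$, and $w=0$ if $n=2$ \cite{Hil54, Liu62, Sha72}.
\end{enumerate}

\begin{lemma}\label{square}
For every $\theta\in G$ the class $\hat\theta$ is a suspension. If $(p,n)\neq(3,4)$, then $\hat\theta\circ\theta=0$ in $\pi_{3n-2}(S^n)$.
\end{lemma}

\begin{proof}
The first statement follows from (F1). For the second we may assume $n\geq 4$, since $G=0$ for $n=2$. Let $m$ be whichever of $n/2-1$ and $n/2$ is odd. For every odd $m'\geq m$ we have $m'+n-1\leq 3m'+1\leq p(m'+1)-2$. If $m'=1$ then $n=4$, so that $p\geq5$ and the last inequality is strict. By (F2), $\theta$ is therefore the stable class of some $\theta'\in\pi_{m+n-1}(S^m)$, and $\hat\theta=\Sigma^{n-m}\theta'$.

The Barratt--Hilton formula \cite[Proposition 3.1]{Tod62} states that
\[\Sigma^{m}\gamma\circ\Sigma^{m+i}\gamma'=(-1)^{ij}\,\Sigma^{m}\gamma'\circ\Sigma^{m+j}\gamma\qquad\mbox{for }\gamma\in\pi_{m+i}(S^m),\ \gamma'\in\pi_{m+j}(S^m).\]
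As $n-1$ is odd and $2$ is invertible, $\Sigma^m\theta'\circ\Sigma^{m+n-1}\theta'$ vanishes on $S^{2m}$. Since $2m\leq n$, the class $\hat\theta\circ\theta$ is an iterated suspension of this composite.
\end{proof}

\begin{lemma}\label{split}
For $\lambda\in\pi_{2n-1}(S^n)$ and $\theta\in G$, we have $[\iota,\lambda]+\lambda\circ\theta=0$ if and only if
\[s(\lambda)=-\tfrac12h(\lambda)\,\theta\qquad\mbox{and}\qquad h(\lambda)\big(\tfrac12\hat\theta\circ\theta+w\big)=0.\]
\end{lemma}

\begin{proof}
Write $\lambda=\frac g2[\iota,\iota]+\hat\gamma$, where $g=h(\lambda)$ and $\gamma=s(\lambda)$. By \eqref{bb},
\[[\iota,\lambda]+\lambda\circ\theta=[\iota,\iota]\circ\big(\gamma+\tfrac g2\theta\big)+\big(\hat\gamma\circ\theta-gw\big).\]
A self-map of $S^n$ of degree $-1$ fixes the first term. It acts by $-1$ on $w$, and also on the suspension $\hat\gamma\circ\theta$. So the sum vanishes if and only if both terms do. By (F1), the first term vanishes if and only if $\gamma=-\frac g2\theta$. Substituting this in the second term gives the result.
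\end{proof}
\end{mysubsection}

\begin{mysubsection}{The criterion at an odd prime}
We can now state Theorem \ref{main} in stable terms.

\begin{theorem}\label{oddcrit}
Let $e\in H^n(M;\Z_{(p)})$ be primitive, with $p$ odd.\\
a) If $(p,n)\neq(3,4)$, then $e$ is admissible if and only if there is a $\theta\in G$ with $\omega(e)=e^2\theta$ and $\omega(x)\theta=0$ for all $x$, and in addition $3\mid e^2$ when $p=3$ and $n\geq6$.\\
b) If $(p,n)=(3,4)$, then $e$ is admissible if and only if $e^2$ and $\chi\cdot e$ are both zero or both non-zero modulo $3$.
\end{theorem}

\begin{proof}
By (F2) the group $\pi_{3n-1}(S^{n+1})$ is stable, so (C2) says that $\omega(x)\theta=0$ in $\pi_{2n-2}^s\otimes \Z_{(p)}$ for all $x$. In case a), Lemmas \ref{square} and \ref{split} turn (C1) into the equations $\omega(e)=-\frac12e^2\theta$ and $e^2w=0$. We rescale $\theta$ by $-\frac12$ and apply (F3).

In case b) we have $G=\Z/3$, and (C2) is vacuous because $\pi_6^s$ has no $3$-torsion. We claim that $\frac12\hat\theta\circ\theta+w=0$ if and only if $\theta\neq0$. This expression is non-zero for $\theta=0$ by (F3), and it takes the same value on the two non-zero elements. So it is enough to see that it vanishes for some $\theta$. In the fibration $S^7\stackrel{\nu}{\to}S^4\to\Hyp P^\infty$, the class $[\iota,\nu]$ maps to zero in the base. Hence $[\iota,\nu]+\nu\circ\theta=0$ for some $\theta$, and Lemma \ref{split} proves the claim. By the same lemma, if $3\mid e^2$ then (C1) is solvable exactly when $\omega(e)=0$. If $3\nmid e^2$, it is solvable exactly when $\omega(e)\neq0$.
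\end{proof}

This completes the proof of Theorem A. The criterion becomes elementary when $\omega$ takes values in a cyclic summand. Call a space with a symmetric bilinear form \emph{anisotropic} if $x^2\neq0$ for all $x\neq0$. Over $\F_3$ the non-zero anisotropic spaces are the non-singular lines and the planes of determinant $1$ \cite{MiHu73}. For $p=3$ put
\begin{myeq}\label{V}
V=\Ker\big(\omega:H^n(M;\F_3)\to G/3G\big).
\end{myeq}
By duality, $V=\xi^\perp$ for some $\xi\in H^n(M;\F_3)$ whenever $V$ has codimension at most one.

\begin{prop}\label{cyclic}
a) If $n\geq6$ and $V$ is anisotropic, then $3$ is bad.\\
b) Suppose that the image of $\omega$ lies in a cyclic direct summand $C$ of $G$. If $p\geq5$, then $p$ is good. If $p=3$ and $n\geq6$, write $V=\xi^\perp$, and let $d=\pm1$ be the determinant of the intersection form. Then $3$ is bad if and only if one of the following holds.
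\begin{enumerate}
\item $k=2$, and either the form is definite or $\xi^2\neq0$.
\item $k=3$ and $\xi^2=d$ in $\F_3$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{oddcrit}, an admissible class at $3$ reduces to a non-zero vector of $V$ of square zero. This proves a).

In b), all products of elements of $C$ vanish, since a generator has odd degree and odd order. If $p\geq5$, choose $e$ with $e^2$ a unit, and put $\theta=\omega(e)/e^2$.

Let $p=3$, and suppose that $V$ contains a non-zero vector of square zero. Lift it to a primitive class $e$. If $9\mid e^2$, replace $e$ by $e+3y$, where $e\cdot y=1$. Then $e^2$ is $3$ times a unit, and $\omega(e)\in3G\cap C=3C$. So $\omega(e)=e^2\theta$ with $\theta\in C$, and $e$ is admissible. Thus $3$ is bad if and only if $\xi^\perp$ is anisotropic.

If $\xi=0$, this happens exactly when $k=2$ and $d=1$, that is, for a definite form of rank $2$. If $\xi\neq0$ and $\xi^2=0$, then $\xi^\perp$ is not anisotropic, and the form is not definite of rank $2$. If $\xi^2\neq0$, then $\xi^\perp$ is non-singular of dimension $k-1$ and determinant $d\xi^2$. It is anisotropic exactly when $k=2$, or when $k=3$ and $d\xi^2=1$.
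\end{proof}
\end{mysubsection}

\section{Integral fibrations in low dimensions}\label{low}
Let $n=2$, $4$ or $8$. It remains to examine the prime $2$, and we work over $\Z_{(2)}$ unless stated otherwise. The group $G$ is cyclic, generated by the Hopf map, on which $\bar h=1$. We write $\theta$ and $\omega(x)$ as $t$ and $m(x)$ times this generator, so that $m(x)\equiv x^2\pmod2$.

Recall that $e$ is \emph{characteristic} if $e\cdot x\equiv x^2\pmod2$ for all $x$. Such a class is primitive if and only if the form is odd. In that case the form has an orthonormal basis modulo $2$, so $e^2\equiv k\pmod2$. For primitive $e$, condition (C3) thus says the following.
\begin{itemize}
\item If the form is odd, then $t$ is even and $e$ is characteristic.
\item If the form is even, then $t$ is odd.
\end{itemize}
As $w=0$ at the prime $2$, \eqref{bb} gives
\begin{myeq}\label{wh2}
[\iota,\lambda(e)]=[\iota,\iota]\circ\omega(e).
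\end{myeq}

\begin{lemma}\label{two}
a) If the form is odd and $k$ is even, then $2$ is good.\\
b) If the form is even, then for every $j$ there is a primitive class $u$ with $u^2\equiv0\pmod{2^j}$.
\end{lemma}

\begin{proof}
In a), a characteristic class $e$ has $m(e)$ even. Since $m$ is onto, we may add to $e$ a class $2y$ so that $\omega(e)=0$. By \eqref{wh2}, the conditions (C1)--(C3) then hold with $\theta=0$.

In b), the form is hyperbolic if $k=2$ \cite{MiHu73}. If $k\geq3$, the quadratic form $x^2/2$ has a non-trivial zero over $\F_2$, which gives a primitive $u$ with $4\mid u^2$. If $u^2\equiv2^j\pmod{2^{j+1}}$ with $j\geq2$, and $u\cdot v=1$, then $(u+2^{j-1}v)^2\equiv0\pmod{2^{j+1}}$. The result follows by induction.
\end{proof}

For $n=2$ we have $[\iota,\iota]\circ\eta=0$, so \eqref{wh2} vanishes. If the form is odd, a characteristic class is admissible with $\theta=0$. If it is even, then $\omega=0$ and every primitive class is admissible with $\theta=\eta$. The odd primes are good by Theorem \ref{oddcrit}, as $G=0$ there. This recovers the known existence result for $4$-manifolds.

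\begin{mysubsection}{$3$-connected $8$-dimensional complexes}
At the prime $2$ we have $G=\Z/8$, $\pi_{10}(S^4)=\Z/8\{\nu\circ\nu\}$, $\pi_{11}(S^5)=\Z/2$ and $\pi_9(S^3)=0$ \cite[Propositions 5.6 and 5.11]{Tod62}. For $\phi\in\pi_7(S^4)$ the class $\phi-h(\phi)\nu$ is a suspension, and so $\phi\circ\nu=h(\phi)\,\nu\circ\nu$. By \eqref{wh2}, condition (C1) becomes
\begin{myeq}\label{c14}
2m(e)+t\,e^2\equiv0\pmod8.
\end{myeq}
Condition (C2) holds if $t$ is even, and also if the form is even.

\begin{theorem}\label{dim8}
Let $M\in\PD_3^8$ with $k\geq2$. Every prime other than $3$ is good. The prime $3$ is bad if and only if $k=2$, the form is definite and $\chi\equiv0\pmod3$.
\end{theorem}

\begin{proof}
We begin with the prime $2$. If the form is odd, we may assume by Lemma \ref{two} that $k$ is odd. A characteristic class $e$ then has odd square, and the even element $t=-2m(e)/e^2$ solves \eqref{c14}.

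If the form is even, take $t=-1$, so that we need $e^2\equiv2m(e)\pmod8$. Here $m$ takes even values. Choose a primitive $u$ with $8\mid u^2$, and $v$ with $u\cdot v=1$. If $4\mid m(u)$, take $e=u$. Otherwise take $e=u+2v$, for which $e^2\equiv4\pmod8$ and $m(e)\equiv2\pmod4$.

The primes $p\geq5$ are good by Proposition \ref{cyclic}. At $3$ we apply Theorem \ref{oddcrit} b). If $\chi\not\equiv0$, then $x\mapsto x^2\,(\chi\cdot x)$ is a non-zero cubic form over $\F_3$. Distinct cubic monomials remain distinct under the reductions $z^3=z$, so this form takes a non-zero value, and there is an admissible class. If $\chi\equiv0$, an admissible class exists if and only if $H^4(M;\F_3)$ is not anisotropic. This fails only for a definite form of rank $2$.
\end{proof}

\begin{exam}\label{ex4}
The exceptional case occurs. By \eqref{sh} there is an integral class $\phi\in\pi_7(S^4)$ with $h(\phi)=1$ and $s(\phi)=3\nu$. Let $L=\alpha_1\circ\phi+\alpha_2\circ\phi$, where $\alpha_1,\alpha_2$ are the inclusions of the two spheres. Then $\chi\equiv 0\pmod 3$ and the form is the identity matrix.

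One can confirm with mod $3$ Steenrod operations that $M$ has no $S^3$-fibration with primitive Euler class $e$. The operation $P^1$ vanishes on $H^4(M;\F_3)$. Let $U$ be the Thom class and write $P^1U=qU$. Applying $P^1$ to $U^2=eU$ gives $q\cdot e=0$. The relations $P^1P^1=2P^2$ and $P^2U=U^3$ give $q^2=-e^2$, which is non-zero as the form is anisotropic. Then $e,q$ is a basis in which the form has determinant $-1$, which is impossible.
\end{exam}
\end{mysubsection}

\begin{mysubsection}{$7$-connected $16$-dimensional complexes}
At the prime $2$ we have $G=\Z/16$, and $\sigma\circ\sigma$ has order $16$ in $\pi_{23}(S^9)$ \cite[Theorem 10.3]{Tod62}. So (C2) becomes
\begin{myeq}\label{c28}
t\,m(x)\equiv0\pmod{16}\qquad\mbox{for all }x.
\end{myeq}
The Hopf fibration gives $\pi_{22}(S^8)=\sigma\circ\pi_{22}(S^{15})\oplus\Sigma\pi_{21}(S^7)$. The first component of $[\iota,\iota]\circ\sigma$ is $\sigma\circ2\sigma$, and so $[\iota,\iota]\circ\sigma\neq0$.

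\begin{theorem}\label{dim16}
Let $M\in\PD_7^{16}$ with $k\geq2$. Every prime $p\geq5$ is good. The prime $3$ is bad exactly in the cases (1) and (2) of Proposition \ref{cyclic}, with $\xi$ the reduction of $\chi$. The prime $2$ is good if and only if the form is odd and $k$ is even, or the form is even and $\chi\equiv0\pmod{16}$.
\end{theorem}

\begin{proof}
The statements about odd primes follow from Proposition \ref{cyclic}, because $\pi_7^s$ is cyclic.

Suppose that the form is odd. If $k$ is even, then $2$ is good by Lemma \ref{two}. Conversely, let $(e,\theta)$ satisfy (C1)--(C3). Some $m(x)$ is odd, so $\theta=0$ by \eqref{c28}. Then (C1) and \eqref{wh2} give $m(e)\,[\iota,\iota]\circ\sigma=0$, and hence $m(e)$ is even. As $e$ is characteristic, $k\equiv e^2\equiv m(e)\equiv0\pmod2$.

Suppose that the form is even. Then $t$ must be odd, and \eqref{c28} forces $\omega=0$. Conversely, if $\omega=0$, choose a primitive $e$ with $32\mid e^2$ by Lemma \ref{two}, and let $\theta=\sigma$. We have $\lambda(e)=\frac12e^2[\iota,\iota]$, so $\lambda(e)\circ\theta=0$. The class \eqref{wh2} also vanishes, and (C1)--(C3) hold.
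\end{proof}

If $k=3$, the form is odd and $2$ is bad. So case (2) of Proposition \ref{cyclic} plays no role in the integral statement, and Theorem B follows from Corollary \ref{locglob}.

\begin{exam}\label{exOP}
For $M=\cO P^2\#\overline{\cO P^2}$ we have $L=\alpha_1\circ\sigma-\alpha_2\circ\sigma$. Working integrally, define
\[\mu_1\mapsto\alpha_1-\alpha_2,\qquad\delta_1\mapsto\alpha_2\circ\sigma-[\alpha_1,\alpha_2].\]
Two applications of \eqref{bb} give
\[[\alpha_1,\alpha_2\circ\sigma]-[\alpha_2,\alpha_1\circ\sigma]=[\alpha_1-\alpha_2,[\alpha_1,\alpha_2]].\]
Therefore
\[[\mu_1,\delta_1]\mapsto[\alpha_2,\alpha_1\circ\sigma]-[\alpha_2,\alpha_2\circ\sigma]=[\alpha_2,L].\]
We apply Proposition \ref{reduce} with $a=\alpha_2$, $\theta=0$, and the class $e$ that takes the value $1$ on both $\alpha_1$ and $\alpha_2$. It gives a fibration
\[S^7\to S^8\times S^{15}\to\cO P^2\#\overline{\cO P^2}.\]
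In contrast, $3$ is bad for $\cO P^2\#\cO P^2$, and $2$ is bad for every connected sum of an odd number $k\geq3$ of Cayley planes.
\end{exam}
\end{mysubsection}

\section{Smooth manifolds and complexes of large rank}\label{high}
We now apply the results of \S\ref{odd} in arbitrary dimensions. Recall that for $n\neq2,4,8$ the intersection form is even. Hence $k$ is even, and the form is hyperbolic if $k=2$.

\begin{mysubsection}{Smooth manifolds}
For a smooth manifold, $\omega$ is determined by the tangent bundle, as in \cite{Wal62}.

\begin{theorem}\label{smooth}
Let $M$ be a closed smooth $(n-1)$-connected $2n$-manifold with $n$ even and $k\geq2$. Then a fibration \eqref{fib} exists after inverting $2$ and $3$. If $k\geq4$, it exists after inverting $2$. If $n\neq2,4,8$, then $3$ is bad if and only if $4\mid n$, $k=2$ and $\tau^2\not\equiv0\pmod3$.
\end{theorem}

\begin{proof}
By \S\ref{low} we may assume that $n\neq2,4,8$. The Poincar\'e dual of a class $x\in H^n(M;\Z)$ is represented by an embedded $n$-sphere. Let $\zeta\in\pi_{n-1}(SO(n))$ classify its normal bundle. The collapse map from $M$ to the Thom space $S^n\cup_{J\zeta}\DD^{2n}$ pulls the Thom class back to $x$, and has degree $\pm1$ on the top cell. Hence $\lambda(x)=\pm J\zeta$. Stably, $\zeta$ is the restriction of the tangent bundle to the sphere. So $\omega(x)$ lies in the image of $J$, and $\omega(x)=\pm J(\tau\cdot x)$ if $4\mid n$.

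At an odd prime, the image of $J$ is a cyclic direct summand of $\pi_{n-1}^s$. It is zero if $4\nmid n$, and it is non-zero at $3$ if $4\mid n$ \cite{Ada66}. Thus Proposition \ref{cyclic} applies. At $3$ we have $\xi=0$ if $4\nmid n$, and we may take $\xi$ to be the reduction of $\tau$ if $4\mid n$. Since the form is even, the only case of the proposition that can occur is $k=2$ with $\xi^2\neq0$. We conclude by Corollary \ref{locglob}.
\end{proof}

In particular, for a smooth manifold with $n\neq2,4,8$, the set of bad primes is either $\{2\}$ or $\{2,3\}$.
\end{mysubsection}

\begin{mysubsection}{Bounds on the rank}
For Poincar\'e duality complexes there is no such restriction on $\omega$. Let $k$ be even, and let $\gamma_1,\dots,\gamma_k\in\pi_{n-1}^s$ have odd order. Lift them to classes $\hat\gamma_i\in \pi_{2n-1}(S^n)$ of Hopf invariant zero. If $\alpha_1,\dots,\alpha_k$ are the inclusions of the spheres of $W$, then
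\begin{myeq}\label{model}
L=\sum_{i=1}^{k/2}[\alpha_{2i-1},\alpha_{2i}]+\sum_{i=1}^k\alpha_i\circ\hat\gamma_i
\end{myeq}
defines a complex in $\PD_{n-1}^{2n}$. Its form is hyperbolic, and $\omega$ sends the dual basis to $\gamma_1,\dots,\gamma_k$.

\begin{theorem}\label{rank}
a) Let $n\geq6$. If $k\geq r_3+3$, then $3$ is good. If $r_3\geq1$ and $k\leq r_3+2$ is even, there is a complex of rank $k$ for which $3$ is bad.\\
b) Let $p\geq5$. If $k>r_p$, then $p$ is good. If all products of two elements of $\pi_{n-1}^s\otimes\Z_{(p)}$ vanish, then $p$ is good for all $k\geq2$. Otherwise there is a complex of rank $2$ for which $p$ is bad.
\end{theorem}

\begin{proof}
Over $\Z_{(p)}$ the image of $\omega$ is generated by at most $r_p$ elements. So $\Ker(\omega)$ contains a direct summand of $H^n(M)$ of rank at least $k-r_p$. If $p\geq5$ and $k>r_p$, choose a primitive $e$ in this summand. If $p=3$ and $k\geq r_3+3$, the summand is not anisotropic modulo $3$, and we choose $e$ with $3\mid e^2$ as well. In both cases Theorem \ref{oddcrit} applies with $\theta=0$.

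For the second part of a), the hyperbolic form of rank $k$ over $\F_3$ has an anisotropic subspace $V_0$ of dimension $\max(k-r_3,0)$. Indeed, this dimension is at most $2$, and it equals $2$ only if $k\geq4$. The codimension of $V_0$ is at most $r_3$, so we can choose the $\gamma_i$ in \eqref{model} such that the space \eqref{V} is $V_0$. Then $3$ is bad by Proposition \ref{cyclic} a).

In b), if all products vanish, choose $e$ with $e^2$ a unit and put $\theta=\omega(e)/e^2$. Suppose instead that $\gamma_1\gamma_2\neq0$ for $p$-primary classes $\gamma_1,\gamma_2\in\pi_{n-1}^s$, and take \eqref{model} with $k=2$. By Theorem \ref{oddcrit}, an admissible class $e=(c_1,c_2)$ satisfies $\omega(x)\omega(e)=0$ for all $x$. As $\gamma_1^2=\gamma_2^2=0$, this gives $c_2\gamma_1\gamma_2=0$ and $c_1\gamma_2\gamma_1=0$. So $p$ divides $c_1$ and $c_2$, and $e$ is not primitive.
\end{proof}

\begin{exam}\label{ex12}
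Let $n=12$, so that $\pi_{11}^s=\Z/504$ is cyclic. Take \eqref{model} with $k=2$ and $\gamma_1=\gamma_2$ of order $9$. Then $V$ is spanned by $(1,-1)$, whose square is non-zero modulo $3$. So there is no fibration \eqref{fib} after inverting $2$, although $k$ exceeds the number of cyclic summands of $\pi_{11}^s$.
\end{exam}

\begin{rmk}
The products in Theorem \ref{rank} b) vanish whenever $r_p\leq1$. By the known structure of the stable stems \cite[\S 4.4]{Rav04}, this holds for all $p\geq5$ when $n<160$. In that range it is therefore enough to invert $2$ and $3$ for every $M\in\PD_{n-1}^{2n}$ with $k\geq2$. The same conclusion holds for all even $n$ if and only if, at every prime $p\geq5$, any two elements of the same odd stem have zero product. We have not been able to prove or disprove this.
\end{rmk}
\end{mysubsection}

\end{document}
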